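\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip \smallskipamount

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Extrema of Airy processes from two-point distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the almost sure limit theorems of Basu and Bhattacharjee for the maxima and minima of the Airy$_1$ and Airy$_2$ processes on long intervals. All four limits follow from one chaining and second moment argument. Its inputs are the formulae that define the two-point distributions and classical facts about the Tracy--Widom laws. Last passage percolation, association and ergodicity are not used. The main step is an explicit inequality that bounds the two-point distribution of the Airy$_2$ process in terms of its one-point distribution and is effective in both tails.
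\end{abstract}

\maketitle

\section{Introduction and main results}
The Airy$_2$ process $\ca_2$ of Pr\"ahofer and Spohn \cite{PS02} and the Airy$_1$ process $\ca_1$ of Sasamoto \cite{S05,BFPS07} describe the fluctuations of curved and flat interfaces in the KPZ universality class. Both are stationary, and we work with their continuous versions \cite[Theorem 2]{QR13}. Pu \cite{P23} studied how fast their maxima grow on long intervals, and Basu and Bhattacharjee \cite{BB24} then found the exact first order behaviour of all four extrema. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{BB24}.

\begin{theorem}\label{t:airy2}
With probability one,
\[
\textup{(i)}\ \lim_{t\to\infty}\frac{\max_{0\le s\le t}\ca_2(s)}{(\log t)^{2/3}}=\Big(\frac34\Big)^{2/3},
\qquad
\textup{(ii)}\ \lim_{t\to\infty}\frac{\min_{0\le s\le t}\ca_2(s)}{(\log t)^{1/3}}=-12^{1/3}.
\]
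\end{theorem}

The upper bound in (i) is from \cite[Theorem 1.5]{P23}. The lower bound given there rests on the covariance of $\ca_2$, which decays only like $t^{-2}$, and it misses the correct constant.

\begin{theorem}\label{t:airy1}
With probability one,
\[
\textup{(i)}\ \lim_{t\to\infty}\frac{\max_{0\le s\le t}\ca_1(s)}{(\log t)^{2/3}}=\Big(\frac{3}{4\sqrt2}\Big)^{2/3},
\qquad
\textup{(ii)}\ \lim_{t\to\infty}\frac{\min_{0\le s\le t}\ca_1(s)}{(\log t)^{1/3}}=-3^{1/3}.
\]
\end{theorem}

Part (i) was first proved in \cite[Theorem 1.4]{P23}. Since then, Bhattacharjee and Pu \cite{BP25} have computed the macroscopic dimensions of the high and low level sets of both processes, and Chen and Pu \cite{CP26} have obtained Gumbel fluctuations for the maximum of $\ca_1$.

\subsection{Airy processes and their two-point distributions}
For $t>0$ let $g_t(v)=(4\pi t)^{-1/2}e^{-v^2/4t}$. To each process we attach symmetric kernels $K_r$, $r\in\R$, and $W_t$, $t>0$:
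\begin{align*}
\ca_1:\quad &K_r(x,y)=\Ai(x+y+r^2)\,e^{r(x+y)+2r^3/3}, &&W_t(x,y)=g_t(x-y);\\
\ca_2:\quad &K_r(x,y)=\int_0^\infty e^{r\lambda}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda, &&W_t(x,y)=g_t(x-y)\,e^{-t(x+y)/2+t^3/12}.
\end{align*}
In the second case one also has \cite[Lemma 2.6]{O02}
\begin{equation}\label{e:W}
W_t(x,y)=\int_\R e^{t\lambda}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
\end{equation}
Let $\ca$ be either process. At one and two times, its definition (see \cite[Section 1.2]{QR13}) reads $F(a):=\P(\ca(0)\le a)=\det(I-K_0)_{(a,\infty)}$ and
\begin{equation}\label{e:two}
\P(\ca(0)\le a,\ \ca(t)\le b)=\det(I-L)_{(a,\infty)\sqcup(b,\infty)},\qquad
L=\begin{pmatrix}K_0&K_t-W_t\\ K_{-t}&K_0\end{pmatrix}.
\end{equation}
Here $\det(I-L)_\Lambda$ is the Fredholm series $\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Lambda^n}\det[L(z_i,z_j)]_{i,j=1}^n\,dz$. Transposing $L$ and exchanging the two half-lines shows that \eqref{e:two} is symmetric in $a$ and $b$. Thus the pair $(\ca(0),\ca(t))$ is exchangeable.

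\subsection{One point estimates}
We have $F(a)=F_{\rm GOE}(2a)$ for $\ca_1$ \cite{FS05} and $F(a)=F_{\rm GUE}(a)$ for $\ca_2$. In particular $F$ is continuous and positive. We need its tails only to leading exponential order.

\begin{proposition}[{\cite[Theorem 1.3]{RRV11}; see also \cite{BBD08}}]\label{p:tails}
As $u\to\infty$,
\[
1-F(u)=e^{-(\kappa_++o(1))u^{3/2}},\qquad F(-u)=e^{-(\kappa_-+o(1))u^{3}},
\]
where $(\kappa_+,\kappa_-)=(\frac{4\sqrt2}{3},\frac13)$ for $\ca_1$ and $(\kappa_+,\kappa_-)=(\frac43,\frac1{12})$ for $\ca_2$.
\end{proposition}

The limits in both theorems are therefore $\kappa_+^{-2/3}$ and $-\kappa_-^{-1/3}$. We also use that $-\log F_{\rm GUE}$ is convex. This is immediate from the formula $-\log F_{\rm GUE}(a)=\int_a^\infty(x-a)q(x)^2\,dx$ of Tracy and Widom \cite{TW94}, in which $q$ is the real-valued Hastings--McLeod solution of Painlev\'e II.

\subsection{Our contribution and an outline of the proofs}
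The proof in \cite{BB24} goes through eight estimates for exponential last passage percolation (LPP). These draw on sharp moderate deviation bounds for passage times and on the geometry of geodesics, and they are carried to the limit by two functional convergence theorems. For the maximum of $\ca_1$, the proof in \cite{P23} uses instead association, the covariance bound of \cite{BBF23}, and a formula for the law of the maximum on an interval. The association argument is extended to low values of $\ca_1$ in \cite{BP25}, where LPP is still used for the minimum on a unit interval and for $\ca_2$.

We work with the limiting processes and look at only two times at once. The extrema on $[0,T]$ sit at levels $a$ with $|a|=o(\log T)$. Sampling the process at spacing $e^{C|a|}$ or $e^{-C|a|}$ thus changes the number of samples by a harmless factor $T^{o(1)}$. At such spacings an estimate with Gaussian decay can absorb a prefactor as large as $\exp(e^{C|a|})$. For this reason Hadamard's inequality is enough to control both processes at short distances (Lemma \ref{l:short}) and $\ca_1$ at long distances (Lemma \ref{l:long}).

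The remaining case is $\ca_2$ at long distances, where the decay is slow and the error must be small \emph{relative} to the tail probabilities. We observe that the off-diagonal blocks of $L$ are averages of differences of shifted Airy kernels. Positivity then bounds their effect by ratios of values of $F$, without any spectral estimate. The result is Theorem \ref{t:ratio}, which to our knowledge is new.

Several ingredients are borrowed. Chaining and the second moment method are classical, and Paquette and Zeitouni \cite{PZ17} used determinantal decorrelation bounds to prove a law of fractional logarithm for GUE minors. Lemma \ref{l:short} is a rough version of the estimate behind the proof of H\"older continuity by Quastel and Remenik \cite{QR13}, and its row operation comes from the algebra in \cite{PS02,QR13}. The exponent $\frac43t^3$ in Lemma \ref{l:long} was found for the covariance by Basu, Busani and Ferrari \cite{BBF23}. Factoring out the diagonal blocks of $L$ is the starting point of Widom's expansion at fixed levels \cite{W04}. We prove all three two-point estimates in full.

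\subsection{Notation}
The letter $C$ denotes a positive constant that may change from line to line and does not depend on levels or times. For either process we put
\[
\Delta(t,a)=\P(\ca(0)\le a,\ \ca(t)\le a)-F(a)^2=\P(\ca(0)>a,\ \ca(t)>a)-(1-F(a))^2 .
\]

\subsection{Organisation of the paper}
Section \ref{s:a1} contains the probabilistic argument common to the four limits and deduces Theorem \ref{t:airy1} from two lemmas. Section \ref{s:a2} proves the inequality for $\ca_2$ and Theorem \ref{t:airy2}. The two lemmas are proved in Section \ref{s:kernel}.

\section{Extrema of the Airy$_1$ process: Proof of Theorem \ref{t:airy1}}\label{s:a1}
Each of the four limits is an instance of the following criterion.

\begin{proposition}\label{p:crit}
Let $X$ be a stationary process with continuous paths, and let $p(u)=\P(X(0)>u)$. Suppose that the following hold for some $\alpha>1$ and $\kappa,C>0$.
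\begin{enumerate}[label=(\alph*),font=\normalfont]
\item $p(u)=e^{-(\kappa+o(1))u^\alpha}$ as $u\to\infty$.
\item For $u\ge0$, $0<h\le1$ and $0<t\le\frac12$,
\[
\P(X(0)\le u,\ X(t)>u+h)\le\exp\Big(Ce^{6u}-\frac{h^2}{8t}\Big).
\]
\item There is a function $R(u)=e^{o(u^\alpha)}$ such that, for all large $u$ and all $t\ge e^{2u}$,
\[
\P(X(0)>u,\ X(t)>u)-p(u)^2\le \frac{R(u)\,p(u)^2}{t}.
\]
\end{enumerate}
Then $(\log T)^{-1/\alpha}\max_{[0,T]}X\to\kappa^{-1/\alpha}$ almost surely as $T\to\infty$.
\end{proposition}

The next two lemmas supply (b) for both processes and (c) for $\ca_1$. Their proofs are in Section \ref{s:kernel}.

\begin{lemma}\label{l:short}
Let $\ca$ be $\ca_1$ or $\ca_2$. For $a>b$ and $0<t\le\frac12$,
\[
\P(\ca(0)\le b,\ \ca(t)>a)=\P(\ca(0)>a,\ \ca(t)\le b)\le\exp\Big(Ce^{6|b|}-\frac{(a-b)^2}{8t}\Big).
\]
\end{lemma}

\begin{lemma}\label{l:long}
For $\ca_1$, all $a\in\R$ and all $t\ge1$, we have $|\Delta(t,a)|\le\exp\big(Ce^{4|a|}+4t|a|-\frac43t^3\big)$.
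\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:airy1}]
We apply Proposition \ref{p:crit} to $X=\ca_1$ with $(\alpha,\kappa)=(\frac32,\kappa_+)$ and to $X=-\ca_1$ with $(\alpha,\kappa)=(3,\kappa_-)$. Condition (a) is Proposition \ref{p:tails}. Condition (b) is Lemma \ref{l:short} with $(a,b)=(u+h,u)$ in the first case and $(a,b)=(-u,-u-h)$ in the second. The left side of (c) is $\Delta(t,\pm u)$. For large $u$ and $t\ge e^{2u}$, Lemma \ref{l:long} gives
\[
t\,\Delta(t,\pm u)\le t\,e^{Ct^2-4t^3/3}\le e^{-t}\le\exp(-e^{2u})\le p(u)^2 .
\]
So (c) holds with $R=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
Fix $\vep\in(0,1)$ and let $T$ be a large integer.

\emph{Upper bound.} Define $u$ by $\kappa u^\alpha=(1+\vep)\log T$. Since $\alpha>1$, we have $e^u=T^{o(1)}$. Let $m=\lceil20u\rceil$, and for $k\ge m$ put
\[
D_k=2^{-k}\Z\cap[0,1),\qquad u_k=u+\sum_{m<j\le k}2^{-j/4}\le u+1 .
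\]
Suppose that $\max_{[0,1]}X>u+1$. By continuity there is a least $k\ge m$ such that $X(s)>u_k$ for some $s\in D_k$. If $k>m$, then $X\le u_{k-1}$ on $D_{k-1}$. In that case $s\notin D_{k-1}$, so $s-2^{-k}\in D_{k-1}$ and $X(s-2^{-k})\le u_{k-1}$. By stationarity and (b),
\[
\P\Big(\max_{[0,1]}X>u+1\Big)\le 2^mp(u)+\sum_{k>m}2^k\exp\big(Ce^{6(u+1)}-2^{k/2}/8\big).
\]
The first term is $T^{-1-\vep+o(1)}$. In the sum $2^{k/2}\ge2^{10u}$, and $2^{10}>e^6$. For large $u$ the sum is therefore at most $\exp(-2^{10u}/16)\le p(u)$. A union bound over $T$ unit intervals gives
\begin{equation}\label{e:ub}
\P\Big(\max_{[0,T]}X>\big(\tfrac{1+\vep}{\kappa}\log T\big)^{1/\alpha}+1\Big)\le T^{-\vep+o(1)}.
\end{equation}

\emph{Lower bound.} Now define $u$ by $\kappa u^\alpha=(1-\vep)\log T$. Let $n=\lfloor Te^{-2u}\rfloor=T^{1-o(1)}$, and let $Z$ count the $j\in\{1,\dots,n\}$ with $X(je^{2u})>u$. Then $\E Z=np(u)=T^{\vep+o(1)}$, and (c) gives
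\[
\Var Z\le np(u)+2nR(u)p(u)^2\sum_{k=1}^n\frac1k .
\]
Since $R(u)=T^{o(1)}$, Chebyshev's inequality yields
\begin{equation}\label{e:lb}
\P\Big(\max_{[0,T]}X\le\big(\tfrac{1-\vep}{\kappa}\log T\big)^{1/\alpha}\Big)\le\P(Z=0)\le\frac1{np(u)}+\frac{2R(u)(1+\log n)}{n}\le T^{-\vep+o(1)}.
\end{equation}

The bounds \eqref{e:ub} and \eqref{e:lb} are summable along $T=2^j$, and $\vep$ is arbitrary. The Borel--Cantelli lemma gives the limit along this sequence. It extends to real $T\to\infty$ because $\max_{[0,T]}X$ is nondecreasing in $T$ and $\log2^{j+1}\sim\log2^j$.
\end{proof}

\section{Extrema of the Airy$_2$ process: Proof of Theorem \ref{t:airy2}}\label{s:a2}
In this section $F=F_{\rm GUE}$. The following inequality takes the place of Lemma \ref{l:long}.

\begin{theorem}\label{t:ratio}
Let $a\in\R$ and $t>0$, and let $\xi$ be an exponential random variable with mean $1/t$. Then
\[
\P(\ca_2(0)\le a,\ \ca_2(t)\le a)\le F(a)^2\exp\bigg(\E\Big[\frac{F(a+\xi)}{F(a)}-1\Big]\cdot\E\Big[\log\frac{F(a)}{F(a-\xi)}\Big]\bigg).
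\]
\end{theorem}

For fixed $a$ and large $t$ the right side is $F(a)^2+F'(a)^2t^{-2}+o(t^{-2})$, which agrees to this order with the expansion of the left side in \cite{AM05,W04}. The inequality has the advantage that $a$ may depend on $t$.

\begin{proof}[Proof of Theorem \ref{t:airy2}]
We apply Proposition \ref{p:crit} to $X=\pm\ca_2$. Conditions (a) and (b) follow from Proposition \ref{p:tails} and Lemma \ref{l:short}, exactly as for $\ca_1$. To check (c), let $u$ be large, $a=\pm u$ and $t\ge e^{2u}$.

The function $G=-\log F$ is nonnegative, decreasing and convex. Put $\gamma=G(a-1)$. Proposition \ref{p:tails} gives $G(x)\le C(1+|x|)^3$ for all $x$, and $e^{-u^2}\le\gamma\le Cu^3$. By convexity, for $h>0$,
\[
G(a)-G(a+h)\le h\,\big(G(a-1)-G(a)\big)\le\gamma h .
\]
So the first expectation in Theorem \ref{t:ratio} is at most $\E e^{\gamma\xi}-1=\gamma/(t-\gamma)\le2\gamma/t$. The second is at most
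\[
\E\,G(a-\xi)\le\gamma+\E[G(a-\xi);\,\xi>1]\le\gamma+Cu^3e^{-t}\le2\gamma .
\]
As $4\gamma^2/t\le1$, we obtain
\[
\Delta(t,a)\le F(a)^2\big(e^{4\gamma^2/t}-1\big)\le\frac{8\,(\gamma F(a))^2}{t}.
\]
For $X=-\ca_2$ and $a=-u$ we have $\gamma F(a)\le Cu^3p(u)$. For $X=\ca_2$ and $a=u$ we have $\gamma F(a)\le2(1-F(u-1))=e^{o(u^{3/2})}p(u)$. Hence (c) holds in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{t:ratio}}
We work on $L^2(a,\infty)$ and use the basic properties of trace class determinants \cite[Chapter 3]{Si05}. Let $\Pi_\lambda$ be the positive rank one operator with kernel $\Ai(x+\lambda)\Ai(y+\lambda)$. Its trace $\int_{a+\lambda}^\infty\Ai^2$ decays at least exponentially as $\lambda\to\infty$ and grows at most linearly as $\lambda\to-\infty$. So all the operator integrals below converge in trace norm.

For $h\in\R$ let $Q_h=\int_h^\infty\Pi_\lambda\,d\lambda$. This operator has kernel $K_0(x+h,y+h)$, and the Airy kernel $K_0$ is an orthogonal projection on $L^2(\R)$. Therefore
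\[
0\le Q_h\le I,\qquad \det(I-Q_h)=F(a+h)>0 .
\]
In particular $S=(I-Q_0)^{-1/2}$ is bounded. For $h>0$ define the positive operators
\[
U_h=S(Q_0-Q_h)S,\qquad V_h=S(Q_{-h}-Q_0)S .
\]
They satisfy $I+U_h=S(I-Q_h)S$ and $I-V_h=S(I-Q_{-h})S\ge0$. Writing each determinant as a product over eigenvalues, we get
\begin{equation}\label{e:traces}
1+\tr U_h\le\det(I+U_h)=\frac{F(a+h)}{F(a)},\qquad
e^{-\tr V_h}\ge\det(I-V_h)=\frac{F(a-h)}{F(a)} .
\end{equation}

Now $\P(\xi>\lambda)=e^{-t\lambda}$ for $\lambda\ge0$. Together with \eqref{e:W}, this shows that
\[
K_{-t}=\int_0^\infty e^{-t\lambda}\Pi_\lambda\,d\lambda=\E[Q_0-Q_\xi],\qquad
W_t-K_t=\int_{-\infty}^0e^{t\lambda}\Pi_\lambda\,d\lambda=\E[Q_{-\xi}-Q_0].
\]
Thus for $b=a$ the continuous kernel $L$ in \eqref{e:two} is trace class, and its Fredholm series equals the operator determinant. Put $U=\E U_\xi$ and $V=\E V_\xi$. Multiplying $I-L$ on both sides by $\operatorname{diag}(S,S)$ gives
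\[
\frac{\det(I-L)}{F(a)^2}=\det\begin{pmatrix}I&V\\-U&I\end{pmatrix}=\det(I+UV)\le e^{\|UV\|_1}\le e^{\tr U\,\tr V},
\]
where $\|\cdot\|_1$ is the trace norm and the last step uses $U,V\ge0$. By \eqref{e:traces}, $\tr U=\E\tr U_\xi$ and $\tr V=\E\tr V_\xi$ are bounded by the two expectations in the statement. \qed

\section{Kernel estimates}\label{s:kernel}
It remains to prove Lemmas \ref{l:short} and \ref{l:long}. In each case we compare \eqref{e:two} with the determinant of a block triangular kernel, which is the product of the determinants of the diagonal blocks.

Fix $a\ge b$. For a $2\times2$ block kernel $J$ on $\Lambda=(a,\infty)\sqcup(b,\infty)$, let $\|J\|$ be the least $M$ such that
\[
|J_{12}(x,y)|\le M\qquad\text{and}\qquad|J_{ij}(x,y)|\le Me^{2b-x-y}\quad\text{for }(i,j)\ne(1,2).
\]

\begin{lemma}\label{l:had}
Let $M\ge1$ and $\|J\|,\|J'\|\le M$. Then $\det((I-J)(I-J'))=\det(I-J)\det(I-J')$, and
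\[
|\det(I-J)-\det(I-J')|\le\|J-J'\|\,e^{CM^2}.
\]
\end{lemma}

\begin{proof}
Let $\omega_1(x)=e^{(b-x)/2}$ and $\omega_2(x)=1$. Replacing $J_{ij}(x,y)$ by $\omega_i(x)J_{ij}(x,y)/\omega_j(y)$ respects products and leaves the Fredholm series unchanged. After this replacement every block is bounded by $\|J\|\,\omega_1(x)$. Moving the factor $\omega_1(x)$ into the measure, we may regard $J$ as a kernel bounded by $\|J\|$ on a space of total mass at most $4$, and likewise for $J'$ and $J-J'$. The first claim is now Fredholm's product rule for bounded kernels on a finite measure space \cite[Section 3.4]{AGZ10}.

For the second claim, change one row at a time and apply Hadamard's inequality. The $n\times n$ determinants in the two series then differ by at most $n^{1+n/2}M^{n-1}\|J-J'\|$. Finally, by $n\le2^n$, $n^n\le e^nn!$ and the Cauchy--Schwarz inequality,
\[
\sum_{n\ge1}\frac{n^{1+n/2}(4M)^n}{n!}\le\sum_{n\ge1}\frac{(8\sqrt e\,M)^n}{\sqrt{n!}}\le e^{CM^2}. \qedhere
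\]
\end{proof}

We shall use the representation $\Ai(z)=\frac1{2\pi i}\int_{\eta+i\R}e^{w^3/3-zw}\,dw$, valid for $\eta>0$. Taking absolute values inside the integral gives
\begin{equation}\label{e:Ai}
|\Ai(z)|\le e^{\eta^3/3-\eta z}\qquad(z\in\R,\ \eta\ge\tfrac12).
\end{equation}
With $\eta=1+r$ for $\ca_1$ and $\eta=1$ for $\ca_2$, it follows that
\begin{equation}\label{e:K}
|K_r(x,y)|\le Ce^{-x-y}\qquad(x,y\in\R,\ |r|\le\tfrac12).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:long}]
Take $b=a$ and put $\delta=e^{4t|a|-4t^3/3}$. We may assume $\delta\le1$, since otherwise there is nothing to prove. For $x,y>a$, the bound \eqref{e:Ai} with $\eta=t$ gives
\[
|K_t(x,y)|\le1,\qquad|K_{-t}(x,y)|\le e^{-4t^3/3-2t(x+y)}\le\delta\,e^{2a-x-y}.
\]
Also $0\le W_t\le1$. Let $L'$ be $L$ with its lower left block replaced by zero, so that $\det(I-L')=F(a)^2$. Then $\|L-L'\|\le\delta$, and $\|L\|,\|L'\|\le Ce^{2|a|}$ by \eqref{e:K}. Lemma \ref{l:had} gives the result.
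\end{proof}

\begin{proof}[Proof of Lemma \ref{l:short}]
The two probabilities are equal by exchangeability. To bound them we use the familiar relation
\begin{equation}\label{e:semi}
\int_\R W_t(x,z)K_r(z,y)\,dz=K_{r+t}(x,y),\qquad r\in\{-t,0\}.
\end{equation}
To verify it, insert the contour integral for $\Ai$, integrate in $z$ and shift $w$ by $t$. This gives, for $\theta,c\in\R$,
\[
\int_\R g_t(x-z)e^{\theta z}\Ai(z+c)\,dz=e^{\theta x+t\theta^2+t(x+c+2t\theta)+2t^3/3}\Ai(x+c+2t\theta+t^2).
\]
For $\ca_1$, take $\theta=r$ and $c=y+r^2$. For $\ca_2$, take $\theta=-t/2$ and $c=\lambda$ to get $\int W_t(x,z)\Ai(z+\lambda)\,dz=e^{t\lambda}\Ai(x+\lambda)$, and integrate against $e^{r\lambda}\Ai(y+\lambda)$ over $\lambda>0$. Fubini's theorem applies by \eqref{e:Ai}.

We now perform one row operation. Let $N$ be the kernel on $\Lambda$ whose only nonzero block is $N_{12}=W_t$. Both $\|N\|$ and $\|L\|$ are finite, and $\det(I-N)=1$. Define $L'$ by $I-L'=(I-N)(I-L)$. Then $\det(I-L')=\det(I-L)$ by Lemma \ref{l:had}. The second row of $L'$ is that of $L$. By \eqref{e:semi}, the first row is
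\[
L'_{11}(x,y)=\int_{-\infty}^bW_t(x,z)K_{-t}(z,y)\,dz,\qquad
L'_{12}(x,y)=\int_{-\infty}^bW_t(x,z)K_0(z,y)\,dz .
\]
Here $x>a$, so $v=x-z>a-b$, and for either process $W_t(x,z)\le Ce^{|b|+v}g_t(v)$. Put $\delta=e^{-(a-b)^2/8t}$. For these $v$ we have $g_t(v)=\sqrt2\,e^{-v^2/8t}g_{2t}(v)\le\sqrt2\,\delta\,g_{2t}(v)$. Hence \eqref{e:K} gives, for $j=1,2$,
\[
|L'_{1j}(x,y)|\le C\delta\,e^{|b|-x-y}\int_\R g_{2t}(v)e^{2v}\,dv\le C\delta\,e^{|b|-x-y}.
\]
Let $L''$ be $L'$ with its first row replaced by zero, so that $\det(I-L'')=F(b)$. Then $\|L'\|,\|L''\|\le Ce^{3|b|}$ and $\|L'-L''\|\le C\delta e^{3|b|}$. By Lemma \ref{l:had},
\[
\P(\ca(0)>a,\ \ca(t)\le b)=\det(I-L'')-\det(I-L')\le\delta\exp\big(Ce^{6|b|}\big). \qedhere
\]
\end{proof}

\end{document}
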